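# Sampling the XY model with an autoregressive tensor network: guarantees at every temperature

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a spin-by-spin autoregressive sampler for the two-dimensional XY model and prove that it remains accurate on arbitrarily large lattices at every temperature, including the Berezinskii–Kosterlitz–Thouless point. Its conditional densities are mixtures of von Mises distributions, with weights computed by tensor renormalization. On the $L\times L$ torus it reaches Kullback–Leibler divergence $\varepsilon$ at a cost polynomial in $L$ and $1/\varepsilon$. Its density is exactly normalized, and a deterministic computation replaces training. The measured effective sample size, the acceptance rate and the mode-dropping estimator can all be brought arbitrarily close to one. The proof rests on an inequality for double covers, which bounds the finite-size free energy uniformly in the system size.

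## 1. Introduction

Markov chains are the usual tool for sampling lattice models. They produce correlated configurations and do not directly give the partition function. Autoregressive samplers [1] address both problems: they return independent configurations together with a normalized probability $q$. The mismatch between $q$ and the Boltzmann distribution $p$ is then removed by reweighting or by a Metropolis–Hastings step [2].

This correction is affordable only if the total error over all spins stays bounded as the lattice grows. The XY model near its Berezinskii–Kosterlitz–Thouless (BKT) transition is a demanding test, because its spins are continuous and its correlations have long range. Białas, Morales, Stebel and Zapolski [3] recently improved greatly on earlier neural samplers for this model with a transformer, tVAN. At $\beta=1.12$ its effective sample size (ESS) is $0.98$ for $L=16$ and $0.07$ for $L=96$. Averaging over 64 lattice symmetries raises the latter to $0.81$. These results leave open whether any efficiently computable sampler of this form can keep its accuracy as $L\to\infty$.

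Several related results are known. Miao [4] obtained randomized polynomial-time counting and sampling for the ferromagnetic XY model on general graphs, by a reduction to permanents. Exact autoregressive conditionals are available for planar Ising models through Kac–Ward theory [5]. Frías-Pérez et al. [6] introduced sequential proposals computed from tensor networks and tested them on the XY model. The higher-order tensor renormalization group (HOTRG) [7] has been applied to this model numerically [8], and a rigorous tensor renormalization has been carried out for $\beta\le0.18995$ [9]. For quantum chains, logarithmic Rényi entropy of order below one is known to imply polynomial bond dimension [10].

In this paper we answer the question affirmatively at every temperature. We keep the raster order, the von Mises mixtures and the local context of [3]. Following the idea of [6], we compute the mixture weights from a tensor network, using a version of HOTRG. The new ingredients are:

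- a uniform bound on the finite-size free energy of the XY model;
- a proof that this bound makes HOTRG accurate at polynomial bond dimension;
- a proof that the accuracy survives conditioning on the spins already generated.

Section 2 defines the sampler. Section 3 states the results and compares them with existing samplers, and Section 4 summarizes. The proofs are in the Appendices. The work is analytical and contains no simulations.

## 2. Method

### 2.1 Autoregressive samplers

Consider $N=L^2$ angles $s_i$ on the periodic square lattice, with $L\ge3$ and

$$
p(\mathbf s)=\frac{e^{-\beta E(\mathbf s)}}{Z},\qquad E(\mathbf s)=-\sum_{\langle i,j\rangle}\cos(s_i-s_j).
$$

Every angle is integrated with the uniform probability measure on the circle. An autoregressive sampler has the form $q(\mathbf s)=\prod_i q_i(s_i\mid s_{<i})$, with sites numbered row by row.

We use the diagnostics of [3]. With weights $w=e^{-\beta E}/q$ and $N_{\rm stat}$ samples from $q$,

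$$
\mathrm{ESS}=\frac{(\sum_k w_k)^2}{N_{\rm stat}\sum_k w_k^2}. \tag{1}
$$

The mode-dropping estimator $\mathcal W$ [11] is the mean of $w$ over these samples, multiplied by the mean of $1/w$ over $N_{\rm stat}$ samples from $p$. The variational free energy satisfies $\beta(F_q-F)=D_{\rm KL}(q\|p)$.

### 2.2 XY model

Let $u(t)=e^{\beta\cos t}$ and $e(s)=(\cos s,\sin s)$. In $\mathcal H=L^2(\mathbb R^2)$ define the positive functions

$$
g_s(y)=(2\beta/\pi)^{1/2}\,e^{\beta/2-\beta|y-e(s)|^2}.
$$

A Gaussian integration gives $\langle g_s,g_{s'}\rangle=u(s-s')$. The model is therefore the network with the tensor $\int ds\,g_s^{\otimes4}$ at each site.

Let $X_{a,b}$ be the contraction of a block of $a$ columns and $b$ rows. We treat its four sides as four legs. Closing a row of length $a$ into a ring gives the positive semidefinite transfer operator

$$
T_a=\int d\mathbf s\prod_j u(s_j-s_{j+1})\,|G(\mathbf s)\rangle\langle G(\mathbf s)|,\qquad G(\mathbf s)=\bigotimes_j g_{s_j}.
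$$

The partition function of the $a\times b$ torus is $Z(a,b)=\operatorname{Tr}T_a^b$. Loops and double edges are kept when a side has length 1 or 2. As usual, $f=\lim_{a,b\to\infty}(ab)^{-1}\log Z(a,b)$, and $f\ge0$ by Jensen's inequality.

Since $u(t)=\sum_k I_k(\beta)e^{ikt}$, the Fourier coefficients of $s\mapsto g_s$ are orthogonal in $\mathcal H$. Let $P_K$ project onto the span of those with $|k|\le K$, a space of dimension $2K+1$. Let $u_K$ be the corresponding partial sum of $u$. Then

$$
\|g_s-P_Kg_s\|^2=\sup|u-u_K|=\tau:=2\sum_{k>K}I_k(\beta)\le2^{1-K}e^{5\beta/4}. \tag{2}
$$

### 2.3 Renormalized blocks

A block has *level* $j$ if both of its sides lie in $[2^j,2^{j+1}]$. Fix a bond dimension $D\ge(2K+1)^2$. We define an approximation $\tilde X$ of each block recursively.

1. At level 0, replace every $g_s$ by $P_Kg_s$.
2. At level $j+1$, split each side $n$ into $\lfloor n/2\rfloor$ and $\lceil n/2\rceil$. Contract the approximations of the four resulting level-$j$ blocks.
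3. For each of the four legs in turn, regard the current tensor as a matrix between that leg and the other three. Project the leg onto its $D$ leading singular vectors.

The result is stored as a core with four indices of range at most $D$, together with a binary tree of isometries on each leg.

Now consider a periodic strip of $m$ rows, with $4\le m<L$. Choose $d$ such that $4\cdot2^d\le m<8\cdot2^d$. Divide the strip into four layers and $n=\lfloor L/2^d\rfloor\ge4$ columns of blocks, all of level $d$. The exact blocks contract to $T_L^m$. Their approximations contract to an operator that we call $\mathcal T_m$.

### 2.4 Approximate probabilities

Let site $i$ lie in row $r$, and put $m=L-r$. Let $v_r$ be the product of the factors $u$ over the horizontal edges of rows $1,\dots,r$ and the vertical edges between rows $k$ and $k+1$ for $k<r$. Write $\mathbf s^{(k)}$ for row $k$. The exact unnormalized marginal is

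$$
M_i(s_{\le i})=\int ds_{>i}\,e^{-\beta E}
=\int v_r\,\langle G(\mathbf s^{(r)}),T_L^mG(\mathbf s^{(1)})\rangle, \tag{3}
$$

where the last integral is over the rest of row $r$.

We define $\tilde M_i$ as follows.

- If $m\ge4$, replace $T_L^m$ by $\mathcal T_m$. In $v_r$, replace $u$ by $u_K$ on the edges touching $s_i$ or a later spin.
- If $m\le3$, replace $u$ by $u_K$ on all edges touching $s_i$ or a later spin.

In both cases at most $9L$ factors $u$ are replaced.

Fix $0<\eta<1/2$, and put $\kappa=\eta^{-2}$ and $Q=\lceil\eta^{-3}\rceil$. Divide the circle into $Q$ equal cells with centers $\theta_j$. Let $c_j$ be the integral of $\tilde M_i$ over $s_i$ in cell $j$. Choose normalized weights $\omega_j\propto\max(c_j,0)$, taking them equal if no $c_j$ is positive. The conditional density is

$$
q_i(s_i\mid s_{<i})=\eta+(1-\eta)\sum_{j=1}^Q\omega_j\operatorname{VM}(s_i;\theta_j,\kappa),\qquad
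\operatorname{VM}(s;\theta,\kappa)=\frac{e^{\kappa\cos(s-\theta)}}{I_0(\kappa)}. \tag{4}
$$

This is an exactly normalized von Mises mixture; the constant term is a component with $\kappa=0$. The factors of $v_r$ that involve only earlier spins cancel from $\omega_j$. Hence $q_i$ depends only on the first row and the last $L$ spins, which is the attention context used in [3].

## 3. Results

We count operations on real numbers. Evaluating an elementary or Bessel function, or drawing a uniform or von Mises variable, counts as one operation. A singular value decomposition of size $n$ counts as $O(n^3)$ operations. The letter $C$ denotes absolute constants.

### 3.1 Accuracy and cost

**Theorem 1.** *For every $\beta>0$, $L\ge3$ and $0<\varepsilon<1/2$, the parameters $K,D,\eta$ can be chosen so that the sampler (4) satisfies*

$$
\int|q-p|\le\varepsilon,\qquad D_{\rm KL}(q\|p)+D_{\rm KL}(p\|q)\le\varepsilon .
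$$

*The construction is deterministic and also returns a number $\tilde Z$ with $|\tilde Z/Z-1|\le\varepsilon$. Constructing the sampler, drawing a configuration and evaluating $q(\mathbf s)$ each take at most $(L/\varepsilon)^{C(1+\beta)}$ operations.*

**Corollary.** *The stationary Metropolis–Hastings acceptance rate is at least $1-\varepsilon$, and $0\le\beta(F_q-F)\le\varepsilon$. Moreover, given $N_{\rm stat}$ and $t,\alpha\in(0,1)$, take $\varepsilon=t\alpha/(2N_{\rm stat})$. Then, with probability at least $1-\alpha$, every sampled weight satisfies $|w/Z-1|\le t$, and*

$$
\mathrm{ESS}\ge1-t^2,\qquad(1-t)^2\le\mathcal W\le(1+t)^2 .
$$

Both statements are proved in Appendix D.

### 3.2 Comparison with existing samplers

The ESS values of [3] were measured for $L\le96$ and decrease with $L$. The Corollary gives, for example, $\mathrm{ESS}\ge0.99$ with probability $0.99$ for every $L$ and $\beta$, at a cost polynomial in $L$ and $N_{\rm stat}$. The absence of mode dropping, tested in [3] against a Markov chain, follows here from Theorem 1: $q$ and $p$ differ by at most $\varepsilon$ on every event.

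The algorithm of [4] applies to more general graphs. On the square torus, Theorem 1 goes beyond it in two ways. It makes the approximation of $Z$ deterministic. It also gives explicit spin conditionals and the exact density of the generated configurations, as needed for reweighting. Compared with [6], the new point is the guarantee on accuracy and cost.

The theorem has three limitations:

- Its exponent is large and has not been optimized. We do not claim a shorter running time than tVAN at $L=96$.
- It does not say that gradient training finds such a sampler.
- It controls the measured ESS (1) at a prescribed $N_{\rm stat}$. It does not control the limit $N_{\rm stat}\to\infty$ for a fixed sampler, which is sensitive to exponentially rare configurations.

### 3.3 Finite-size free energy

The main model-specific input is the following bound, proved in Appendix A.

**Theorem 2.** *Let $\gamma=\pi^2\beta/6$. For all $\beta>0$ and all integers $a,b\ge1$,*

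$$
0\le\log Z(a,b)-fab\le\gamma\Big(\frac ab+\frac ba\Big). \tag{5}
$$

*In particular, $\|T_a\|_\infty\le e^{fa+\gamma/a}$.*

Conformal field theory predicts $\log\|T_a\|_\infty-fa\simeq\pi c/(6a)$, with $c=1$ in the BKT phase [12]. Theorem 2 gives an upper bound of this order at all sizes and temperatures, without assuming a scaling limit.

### 3.4 Errors of blocks and strips

In the error analysis we divide every site tensor by $e^f$, and rescale $T_a$, $v_r$ and $Z$ accordingly. The algorithm is unaffected by this rescaling and does not need to know $f$.

A *mirror image* of a four-leg tensor is obtained by exchanging two opposite legs. Fill a $4\times4$ torus with a tensor $A$ and its mirror images, so that neighbors mirror each other across their common bond. We write $\|A\|_\square^{16}$ for the value of this network. Set

$$
\mu=1+e^\gamma,\qquad\nu=e^{32\beta}\mu^{12\log_2L},\qquad B=e^{2\gamma}\nu^2\mu^{64}.
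$$

Each of these is at most $L^{C(1+\beta)}$.

**Proposition 3.** *Let $0<\delta<1$. There are $K\le C[(1+\beta)\log L+\log(1/\delta)]$ and $D\le L^{C(1+\beta)}\delta^{-32}$ such that $\|\tilde X-X\|_\square\le\delta$ for every block of level at most $\log_2L$.*

**Proposition 4.** *With these parameters, $4\le m<L$ and $r=L-m$,*

$$
\frac1Z\int v_r\,\big|\langle G(\mathbf s^{(r)}),(\mathcal T_m-T_L^m)G(\mathbf s^{(1)})\rangle\big|
\le e^{3\gamma}\big[(1+B\delta)^{4L}-1\big], \tag{6}
$$

*where the integral is over the first $r$ rows.*

The absolute value in (6) is inside the integral, so the estimate controls conditional probabilities as well as $Z$. It holds even for strips much thinner than $L$. The proofs are in Appendices B and C.

## 4. Summary

We have shown that the square-lattice XY model has an accurate autoregressive sampler of polynomial size at every temperature, and that this sampler can be computed deterministically in polynomial time. A loss of accuracy with growing volume is therefore not forced by the raster order, the local context or the use of von Mises mixtures. The same construction approximates the partition function to any relative accuracy.

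It remains open how small the exponent can be made. A second question is whether the weights (4) can serve as a prior for a trained network, in place of the lowest-order approximate probabilities used in [3].

## Appendix A. Proof of the finite-size bound

Take a finite multigraph with oriented edges and a set $\Sigma$ of edges, called the seam. Its double cover has vertices $(i,\pm)$. An edge $ij$ lifts to two edges, which change the sign if $ij\in\Sigma$ and preserve it otherwise. Let $Z_{\rm cov}$ be the XY partition function of the cover. Let $Z_\Sigma$ be that of the original graph with $\cos(s_i-s_j-\pi/2)$ on the seam.

**Lemma A.** $Z_{\rm cov}\ge Z_\Sigma^2$.

The proof combines Ginibre's change of variables [13] with a loop expansion of the type used in [14]. Upper bounds for double covers of log-supermodular models are discussed in [15]; here we need a lower bound.

*Proof.* Write the angles on the two sheets as $s_i^\pm=x_i\pm z_i$. Uniform independent $x,z$ give uniform independent $s^+,s^-$. The two lifts of an edge contribute

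$$
2\beta\cos(x_i-x_j)\;e(z_i)\cdot O_{ij}e(z_j) \tag{7}
$$

to the exponent. Here $O_{ij}=1$ off the seam and $O_{ij}=\Theta=\operatorname{diag}(1,-1)$ on it.

The substitution $s\mapsto-s$ shows that twists by $\pi/2$ and $-\pi/2$ have the same partition function. Write $Z_\Sigma^2$ as their product and make the same change of variables. This gives (7) again, with $\Theta$ replaced by the rotation $\Omega$ through $\pi/2$.

Expand both exponentials in powers $n_{ij}$ of (7). The $x$ integral is the same in the two expansions. It is nonnegative, because a product of cosines of angle differences has nonnegative Fourier coefficients. For the $z$ integral, odd moments vanish and

$$
\int dz\;e^{\sigma_1}(z)\cdots e^{\sigma_{2k}}(z)=\frac1{2^kk!}\sum_{\rm pairings}\ \prod_{\{l,l'\}}\delta_{\sigma_l\sigma_{l'}} .
$$

Thus the $z$ integral is a sum over decompositions of the edge copies into closed loops. The coefficients are positive and the same in both expansions. Each loop contributes the trace of the product of the matrices $O_{ij}$ along it, transposed when an edge is traversed backwards.

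A loop that crosses the seam an odd number of times has trace zero for both $\Theta$ and $\Omega$. A loop that crosses it an even number of times has trace $2$ for $\Theta$ and $\pm2$ for $\Omega$. The inequality therefore holds term by term. ∎

*Proof of Theorem 2.* On the $a\times b$ torus, let $\Sigma$ consist of the horizontal edges between columns $a$ and $1$. The cover is the $2a\times b$ torus.

By shifting the angles, spread the twist evenly, so that each horizontal edge is twisted by $\pi/(2a)$. In the untwisted model, $\langle\sin(s_i-s_j)\rangle=0$ and $\langle\cos(s_i-s_j)\rangle\le1$. Jensen's inequality gives

$$
\log\frac{Z_\Sigma}{Z(a,b)}\ge-\beta ab\Big(1-\cos\frac\pi{2a}\Big)\ge-\frac{\pi^2\beta b}{8a}.
$$

By Lemma A, $\log Z(2a,b)\ge2\log Z(a,b)-\pi^2\beta b/(4a)$. Doubling the other side in the same way yields

$$
\log Z(2a,2b)\ge4\log Z(a,b)-3\gamma\Big(\frac ab+\frac ba\Big).
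$$

Iterate this $k$ times, divide by $4^k$, and let $k\to\infty$. Since $3\sum_{j\ge1}4^{-j}=1$, we obtain the upper bound in (5).

Positivity of $T_a$ gives $\operatorname{Tr}T_a^{kb}\le(\operatorname{Tr}T_a^b)^k$. Applied in both directions, this gives $Z(ka,kb)\le Z(a,b)^{k^2}$, and hence the lower bound. Finally, $\|T_a\|_\infty=\lim_bZ(a,b)^{1/b}$. ∎

## Appendix B. Proof that polynomial bond dimension suffices

For operators, $\|\cdot\|_k$ is the Schatten norm. For tensors, $\|\cdot\|_2$ is the Hilbert–Schmidt norm. By Cauchy–Schwarz, a network in which no tensor is contracted with itself has $\|\cdot\|_2$ at most the product of the norms of its tensors.

A *ring* is a periodic row or column of tensors, viewed as an operator in the transverse direction. Let $R(A)$ be the ring formed by $A$ and its mirror image. The first lemma is a form of the chessboard estimate [16].

**Lemma B.1.** *Let $Y$ be a ring of tensors $A_1,\dots,A_n$.*

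*(a) If $n\ge4$, then $\|Y\|_4\le\prod_i\|A_i\|_\square$.*

*(b) If $n\ge2$, then $\|Y\|_\infty\le\prod_i\|R(A_i)\|_\infty^{1/2}$. Also, $\|R(A)\|_\infty\le\|A\|_2^2$.*

*(c) The quantity $\|\cdot\|_\square$ is a seminorm bounded by $\|\cdot\|_2$. For a $2\times2$ array it is at most the product of the seminorms of the four entries.*

*Proof.* Take the ring to be horizontal. The trace $\operatorname{Tr}(Y^*Y)^k$ is an $n\times2k$ torus. Reading it by columns gives $\operatorname{Tr}V_1\cdots V_n$, where $V_i$ is the vertical ring of $2k$ alternating mirror copies of $A_i$.

For (a), take $k=2$. Then $\|V_i\|_4^4=\|A_i\|_\square^{16}$, which also shows that the network defining $\|\cdot\|_\square$ is nonnegative. Hölder's inequality gives $|\operatorname{Tr}V_1\cdots V_n|\le\prod_i\|V_i\|_4$, as required.

For (b), use $|\operatorname{Tr}V_1\cdots V_n|\le\prod_i\|V_i\|_2$ and $\|V_i\|_2^2=\|R(A_i)\|_{2k}^{2k}$. Take the $2k$-th root and let $k\to\infty$. The second bound is Cauchy–Schwarz.

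For (c), part (a) and Hölder's inequality across the rows show that any torus with both sides at least 4 is bounded in absolute value by the product of the $\|\cdot\|_\square$ of its entries. Expanding the sixteen factors in $\|A+A'\|_\square^{16}$ now gives the triangle inequality, as for Gowers norms [17]. The torus of a $2\times2$ array is an $8\times8$ torus containing each entry sixteen times, which gives the product bound. The bound by $\|\cdot\|_2$ is Cauchy–Schwarz. ∎

We also need to control the Hilbert–Schmidt norms of the approximations. For a corner $c$ of $A$, form the $2\times2$ mirror array in which all four outer corners are copies of $c$. Let $\Gamma_c(A)$ be its Hilbert–Schmidt norm, and put $\Gamma(A)=\max_c\Gamma_c(A)$.

**Lemma B.2.** *An orthogonal projection on one leg does not increase $\Gamma$. If $Y$ is a $2\times2$ array with entries $A_{ij}$, then*

$$
\|Y\|_2\le\max\Gamma(A_{ij}),\qquad
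\Gamma(Y)\le\big(\max\|A_{ij}\|_\square\big)^{12}\max\Gamma(A_{ij}). \tag{8}
$$

*Proof.* Regard the left half of an array as a matrix $V$ from its outer legs to the legs on the vertical midline. Joining this half to its mirror image gives $V^*V$, whose Hilbert–Schmidt norm is $\|V\|_4^2$. Thus $\Gamma_c(A)=\|V\|_4^2$ for the mirror array of $A$. A projection on the left or right leg of $A$ multiplies $V$ by a projection, and cannot increase this norm. For the top and bottom legs, use the horizontal midline.

For a general array, $\|V^*V'\|_2\le\|V\|_4\|V'\|_4$. Applying this across both midlines gives $\|Y\|_2\le\prod\Gamma(A_{ij})^{1/4}$, which implies the first bound.

For the second bound, let $c$ be the corner belonging to $A_{11}$, and put $h=\max\|A_{ij}\|_\square$. The mirror array of $Y$ has $4\times4$ entries. Its norm is $\|V^*V\|_2=\|VV^*\|_2$, where $V$ is now its upper half.

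The tensor $VV^*$ consists of two copies of this half contracted along their outer legs. It equals the doubled first row, regarded as a vector, acted on by the doubled second row. The latter is a ring of eight tensors, with operator norm at most $h^8$ by Lemma B.1(a). The norm of the doubled first row is that of the array with the two middle rows deleted.

So deleting the two middle rows costs a factor of at most $h^8$. In the same way, deleting the two middle columns of the remaining array costs at most $h^4$. What is left has norm $\Gamma_c(A_{11})$. ∎

**Lemma B.3.** *If $\Pi$ projects one leg of $Y$ onto its $D$ leading singular vectors, then $\|(1-\Pi)Y\|_\square\le D^{-1/32}\|Y\|_2$.*

*Proof.* Put $A=(1-\Pi)Y$. Then $\|A\|_2\le\|Y\|_2$. As a matrix between the chosen leg and the other three, $A$ has operator norm at most $D^{-1/2}\|Y\|_2$.

In the $4\times4$ torus, merge two copies of $A$ that are joined by the chosen leg. They share no other leg, so the merged tensor has Hilbert–Schmidt norm at most $D^{-1/2}\|Y\|_2^2$. Cauchy–Schwarz for the whole network gives $\|A\|_\square^{16}\le D^{-1/2}\|Y\|_2^{16}$. ∎

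*Proof of Proposition 3.* The sides of a block of any level have ratio at most 2. By Theorem 2, its normalized exact tensor satisfies

$$
\|X_{a,b}\|_\square^{16}=e^{-16fab}Z(4a,4b)\le e^{5\gamma/2}.
$$

Hence $\|X\|_\square\le\mu-1$. Let $\delta_j$ be the largest error $\|\tilde X-X\|_\square$ at level $j$. Whenever $\delta_j\le1$, we also have $\|\tilde X\|_\square\le\mu$ at that level.

A level-0 block contains at most four site tensors, each of Hilbert–Schmidt norm at most $e^{2\beta}$. Therefore $\Gamma(X),\Gamma(\tilde X)\le e^{32\beta}$ at level 0. By (2), $\delta_0\le16e^{8\beta}\sqrt\tau$.

As long as the errors stay below one, Lemma B.2 gives inductively

$$
\Gamma(X),\ \Gamma(\tilde X)\le e^{32\beta}\mu^{12j}\le\nu\qquad\text{at level }j\le\log_2L. \tag{9}
$$

By (8), the array of four approximations has Hilbert–Schmidt norm at most $\nu$, and projections do not increase this norm. Replacing the four entries one at a time, and then applying Lemma B.3 four times, gives

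$$
\delta_{j+1}\le4\mu^3\delta_j+4\nu D^{-1/32}.
$$

Since $\mu\ge2$, it follows that $\delta_j\le\mu^{5j}(\delta_0+4\nu D^{-1/32})$. Choose $K$ and $D$ so that each term in parentheses is at most $\tfrac12\delta\mu^{-5\log_2L}$. This closes the induction, and the choices satisfy the stated bounds. ∎

## Appendix C. Proof that the accuracy survives conditioning

Write $\tilde X=X+(\tilde X-X)$ in each of the $4n$ blocks of the strip. Then

$$
\mathcal T_m-T_L^m=\sum_{S\ne\varnothing}\Delta_S,
$$

where $\Delta_S$ has error tensors on the set of blocks $S$ and exact tensors elsewhere. We show that

$$
\mathcal E_S:=\int v_r\,|\langle G(\mathbf s^{(r)}),\Delta_SG(\mathbf s^{(1)})\rangle|\le e^{3\gamma}(B\delta)^{|S|}. \tag{10}
$$

Summing over $S$ proves (6), because $n\le L$ and the normalized $Z$ is at least one by (5).

Below, tensors are viewed as functions of the variables $y$ on their legs. Exact tensors and $G$ are nonnegative functions, and $\int v_r\,G(\mathbf s^{(1)})\otimes G(\mathbf s^{(r)})$ is the kernel of $T_L^r$.

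**Case 1: $n\le16|S|$.** Apply Lemma B.1(a) to each of the four layers, and then Hölder's inequality:

$$
\|\Delta_S\|_1\le\delta^{|S|}\mu^{4n}\le(\mu^{64}\delta)^{|S|}.
$$

Take a singular value decomposition $\Delta_S=\sum_k\sigma_k|\phi_k\rangle\langle\psi_k|$. Positivity of $G$ and Theorem 2 give

$$
\mathcal E_S\le\sum_k\sigma_k\big\langle|\psi_k|,T_L^r|\phi_k|\big\rangle
\le\|\Delta_S\|_1\|T_L\|_\infty^r\le e^\gamma\|\Delta_S\|_1 .
$$

This implies (10).

**Case 2: $n>16|S|$.** Now $2^d<L/16$, so $m<L/2$ and $r>L/2$.

Mark each column of blocks that meets $S$, together with its two neighbors. At most $3|S|<n$ columns are marked. They form at most $|S|$ maximal arcs, separated by nonempty runs of exact columns. The first and last columns of every arc are exact.

Let $A_J$ be the contraction of an arc $J$ containing $k$ blocks of $S$. The arc has at most $12k$ blocks in all. Reading the contraction of two copies of $A_J$ from left to right gives

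$$
\|A_J\|_2^2=\langle\rho,V_2\cdots V_{\ell-1}\rho'\rangle .
$$

Here $V_2,\dots,V_{\ell-1}$ are the doubled interior columns, each a ring of eight tensors. The vectors $\rho,\rho'$ are the doubled end columns.

As in Lemma B.2, $\|\rho\|$ is the Hilbert–Schmidt norm of the first column joined to its mirror image. That tensor consists of two $2\times2$ arrays of exact level-$d$ blocks. By (8) and (9), $\|\rho\|\le\nu^2$, and likewise $\|\rho'\|\le\nu^2$. Bounding the interior rings by Lemma B.1(a) gives

$$
\|A_J\|_2\le\nu^2\mu^{12k}\delta^k\le(\nu^2\mu^{12}\delta)^k. \tag{11}
$$

Let $Y_S$ be the ring made of the exact runs and the pointwise absolute values $|A_J|$. It has at least two pieces, and its kernel dominates the absolute value of the kernel of $\Delta_S$. By (5),

$$
\mathcal E_S\le\operatorname{Tr}(Y_ST_L^r)\le\|Y_S\|_\infty\operatorname{Tr}T_L^r\le e^{3\gamma}\|Y_S\|_\infty .
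$$

Apply Lemma B.1(b) to $Y_S$. An arc contributes at most $\|A_J\|_2$. An exact run of width $a$ has $R(X_{a,m})=T_{2a}^m$. Since $a\ge2^d>m/8$, it contributes at most

$$
\|T_{2a}\|_\infty^{m/2}\le e^{\gamma m/(4a)}\le e^{2\gamma}.
$$

There are at most $|S|$ runs. Together with (11), this proves (10). ∎

## Appendix D. Proof of Theorem 1 and the Corollary

**Marginals.** Put $\delta=\eta/(Ce^{3\gamma}BL)$, with $C$ large enough that the right side of (6) is at most $\eta/3$. Choose $K,D$ as in Proposition 3.

Replacing $u$ by $u_K$ changes each factor by a relative amount at most $e^\beta\tau$. Take $K$ large enough that also $(1+e^\beta\tau)^{9L}-1\le\eta/3$. Undoing the normalization, we obtain

$$
\int ds_{\le i}\,|\tilde M_i-M_i|\le\eta Z\qquad\text{for every }i. \tag{12}
$$

In particular, $\tilde Z=\int\tilde M_1$ has relative error at most $\eta$.

**Conditionals.** Let $p_i=M_i/M_{i-1}$, with $M_0=Z$, and let $\pi_j$ be the probability of cell $j$ under $p_i$. Taking positive parts moves each $c_j$ closer to its exact value. Normalizing at most doubles the relative $\ell^1$ error. Thus

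$$
\sum_j|\omega_j-\pi_j|\le\frac2{M_{i-1}}\int ds_i\,|\tilde M_i-M_i| .
$$

The past has density $M_{i-1}/Z$ under $p$. By (12), the mean of this error is at most $2\eta$.

Next compare $\sum_j\pi_j\operatorname{VM}(\cdot;\theta_j,\kappa)$ with the convolution of $p_i$ and the centered von Mises density. Since $|\partial_s\log\operatorname{VM}|\le\kappa$, their $L^1$ distance is at most $\pi\kappa/Q\le\pi\eta$.

Each spin has four neighbors, so $|\partial_s\log p_i|\le4\beta$. The von Mises density has mean absolute displacement at most $C\kappa^{-1/2}$. The convolution is therefore within $C\beta\eta$ of $p_i$. The uniform component in (4) adds at most $2\eta$.

Replacing the conditionals one at a time, always with the past distributed according to $p$, gives

$$
\int|q-p|\le\sum_i\mathbb E_p\int ds_i\,|q_i-p_i|\le C(1+\beta)N\eta .
$$

Furthermore, $e^{-8\beta}\le p_i\le e^{8\beta}$ and $\eta\le q_i\le C/\eta$. Hence

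$$
D_{\rm KL}(q\|p)+D_{\rm KL}(p\|q)=\int(q-p)\log\frac qp
\le N\Big(8\beta+\log\frac C\eta\Big)\int|q-p| .
$$

Taking $\eta$ to be a sufficiently small absolute multiple of $\varepsilon^2[(1+\beta)N]^{-4}$ proves the accuracy claims. With these choices, $K$, $D$ and $Q$ are all at most $(L/\varepsilon)^{C(1+\beta)}$.

**Cost.** For each strip, the recursion involves $O(L^2)$ blocks. The level-0 entries are integrals of trigonometric polynomials in at most four angles.

Adjacent blocks have the same binary tree along their common side. Their overlap matrix, of size at most $D\times D$, is computed from the leaves upward in $LD^{O(1)}$ operations. Contracting four cores and performing the four singular value decompositions takes $D^{O(1)}$ further operations.

To compute $c_j$, write the current row in the Fourier basis. It is a chain with bonds of dimension at most $2K+1$, in which earlier spins are fixed and $s_i$ is integrated over cell $j$. Contract this chain with the adjacent trees, again from the leaves upward.

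Each intermediate array has at most two chain indices and one tree index. For $r=1$ it has two tree indices, because the row meets both sides of the strip. For $r>1$, the first row is a fixed product vector and is contracted with its trees in the same way.

What remains is a ring of $n$ columns with a bounded number of tensors in each. It is evaluated by multiplying matrices of size $(DK)^{O(1)}$. For $m\le3$, column transfer matrices of size $K^{O(1)}$ suffice directly. One configuration requires $NQ$ such evaluations, which proves Theorem 1. ∎

**The Corollary.** The stationary acceptance rate is

$$
\iint\min\{p(\mathbf s)q(\mathbf s'),\,q(\mathbf s)p(\mathbf s')\}
=1-\frac12\iint|p\otimes q-q\otimes p|\ge1-\varepsilon .
$$

The bound on $F_q$ is the Kullback–Leibler bound of Theorem 1.

Both $\mathbb E_q|p/q-1|$ and $\mathbb E_p|q/p-1|$ are at most $\varepsilon$. By Markov's inequality and a union bound, with probability at least $1-2N_{\rm stat}\varepsilon/t=1-\alpha$, all ratios $p/q$ on the samples from $q$ and all ratios $q/p$ on the samples from $p$ lie in $[1-t,1+t]$. This gives the bounds on $w$ and $\mathcal W$.

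Finally, each $x=w/Z$ in this interval satisfies $x^2\le2x-(1-t^2)$. Denoting sample means by bars,

$$
\overline{x^2}\le2\bar x-(1-t^2)\le\frac{\bar x^2}{1-t^2},
$$

so $\mathrm{ESS}\ge1-t^2$. ∎

## References

1. D. Wu, L. Wang, P. Zhang, Phys. Rev. Lett. 122 (2019) 080602.
2. K. A. Nicoli et al., Phys. Rev. E 101 (2020) 023304.
3. P. Białas, C. D. Morales, T. Stebel, D. Zapolski, *Sampling the XY model with an attention-based neural network*, arXiv:2610.23783.
4. T. Miao, *Near-linear-time sampling of the ferromagnetic Ising model at the tree uniqueness threshold*, arXiv:2611.04786, Appendix A.
5. J. Liu, T. Chen, T. Che, L. Wang, Y. Deng, P. Zhang, *Exact autoregressive sampling of planar Ising spin glasses via the Kac–Ward theory*, arXiv:2608.24382.
6. M. Frías-Pérez, M. Mariën, D. Pérez García, M. C. Bañuls, S. Iblisdir, *Collective Monte Carlo updates through tensor network renormalization*, arXiv:2104.13264.
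7. Z. Y. Xie et al., Phys. Rev. B 86 (2012) 045139.
8. J. F. Yu et al., *Tensor renormalization group study of classical XY model on the square lattice*, arXiv:1309.4963.
9. N. Ebel, T. Kennedy, S. Rychkov, *Tensor renormalization group meets computer assistance*, arXiv:2506.03247.
10. F. Verstraete, J. I. Cirac, Phys. Rev. B 73 (2006) 094423.
11. K. A. Nicoli et al., Phys. Rev. D 108 (2023) 114501.
12. H. W. J. Blöte, J. L. Cardy, M. P. Nightingale, Phys. Rev. Lett. 56 (1986) 742; I. Affleck, ibid. 746.
13. J. Ginibre, Commun. Math. Phys. 16 (1970) 310.
14. D. Brydges, J. Fröhlich, T. Spencer, Commun. Math. Phys. 83 (1982) 123.
15. P. O. Vontobel, *Analysis of double covers of factor graphs*, arXiv:1607.01124.
16. J. Fröhlich, R. Israel, E. H. Lieb, B. Simon, Commun. Math. Phys. 62 (1978) 1.
17. W. T. Gowers, Geom. Funct. Anal. 11 (2001) 465.
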